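\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\M}{\overline{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Borel fixed points and the connectedness of the moduli
space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{Introduction}

Let $\PP$ be a parabolic subgroup of a connected complex semisimple
group $\GG$, let $X=\GG/\PP$, and let $\beta\in H_2(X,\Z)$.
Denote by $\M_{g,n}(X,\beta)$ the coarse moduli space of stable maps.
It is a projective scheme [FP] whose points are the isomorphism classes
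$$[\mu:C\to X,\ p_1,\ldots,p_n]$$
of the following kind:
\begin{enumerate}
\item[(i)] $C$ is a connected projective nodal curve of arithmetic
genus $g$, marked at distinct nonsingular points $p_1,\ldots,p_n$.
\item[(ii)] The morphism $\mu$ represents the class $\beta$.
\item[(iii)] Only finitely many automorphisms of $C$ preserve $\mu$
and the markings.
\end{enumerate}
In all statements below, the moduli spaces are assumed to be nonempty.
We give a short proof of the connectedness theorem of Kim and
Pandharipande [KP].

\begin{tm}\label{one}
$\M_{g,n}(\GG/\PP,\beta)$ is connected for all $g$, $n$, and $\beta$.
\end{tm}

\noindent
The genus $0$ spaces are normal, so the theorem contains the
irreducibility result found independently in [KP] and by Thomsen [T].

\begin{cor}\label{corone}
$\M_{0,n}(\GG/\PP,\beta)$ is irreducible.
\end{cor}

\bigskip

The general form of the theorem in [KP] concerns the spaces attached
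to graphs by Behrend and Manin [BM]. Let $\tau$ be a stable modular
graph with $n$ markings. Each vertex $v$ carries a genus $g(v)$ and a
class $\beta_\tau(v)\in H_2(X,\Z)$. Let $\val(v)$ count the markings
and half-edges at $v$. Then
\begin{equation}\label{graph}
\M_{\tau,n}(X,\beta_\tau)\ \subset\
\prod_v \M_{g(v),\val(v)}(X,\beta_\tau(v))
\end{equation}
is the closed subscheme on which, for every edge of $\tau$, the
evaluation maps at the two half-edges agree.
Theorem \ref{one} is the case of one vertex and no edges in the
next statement.

\begin{tm}\label{two}
$\M_{\tau,n}(\GG/\PP,\beta_\tau)$ is connected for all $\tau$ and
$\beta_\tau$.
\end{tm}

\begin{cor}\label{cortwo}
If $\tau$ has genus $0$, then $\M_{\tau,n}(\GG/\PP,\beta_\tau)$ is
irreducible.
\end{cor}

The proof consists in finding the fixed points of a Borel subgroup
$\BB\subset\GG$. Every connected component of the moduli space
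contains one. A $\BB$-fixed map covers Schubert curves
$\proj^1\subset X$, and can be branched only over the unique
$\BB$-fixed point of $X$. But a connected cover of $\proj^1$ with at
most one branch point is trivial. So a fixed map is a comb: a
contracted curve with copies of Schubert curves attached. The combs
are parameterized by a single moduli space of stable pointed curves.

\bigskip

The family of combs is taken from [KP]. There, a map is first put in
general position by the Kleiman--Bertini theorem. Its limit under a
$\mathbb{C}^*$-action is then shown to be a comb by an analysis of two
opposite Bia{\l}ynicki-Birula stratifications of $X$ and an explicit
stable reduction. Baldwin [Ba] follows the same route for projective
space in positive characteristic. None of these steps is needed here,
since no limit is ever computed.

The idea of applying Borel's fixed point theorem to stable maps is due
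to Thomsen [T]. Working in genus $0$, he notes that the image of a
$\BB$-fixed map with irreducible domain is a Schubert curve. He then
argues by induction on $\beta$ through the boundary divisors, using
the normality of the moduli space and the known case $X=\proj^1$.
Degeneration to Borel fixed points is also familiar from Hartshorne's
work on the Hilbert scheme [Har]. That the nodes, markings, and
ramification points of a fixed map lie over fixed points is the
observation behind Kontsevich's description of torus fixed maps
[Ko, \S 3.2]. What is added here is that, for $\BB$, this observation
identifies the whole fixed locus with the family of combs, in every
genus. Connectedness follows at once, without induction and without
any local information about the moduli space.

Apart from the existence of the projective moduli space, the proof of
Theorems \ref{one} and \ref{two} uses the Bruhat decomposition,
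Borel's fixed point theorem, the Riemann--Hurwitz formula, and, as in
[KP], the connectedness of the Deligne--Mumford spaces $\M_{g,m}$.
The rationality of the genus $0$ spaces is a separate result of [KP]
and is not considered.

\section{The Borel action on $\GG/\PP$}\label{borel}

Fix a Borel subgroup $\BB\subset\PP$. We recall three standard
consequences of the Bruhat decomposition (see [Bor], [Sp]).
\begin{enumerate}
\item[(i)] $X$ is a finite union of $\BB$-orbits, each an affine
space. Exactly one orbit is a point. We call this point $s$.
\item[(ii)] The closures $P_1,\ldots,P_l$ of the $1$-dimensional
orbits, the Schubert curves, are isomorphic to $\proj^1$ and pass
through $s$.
\item[(iii)] The classes $[P_1],\ldots,[P_l]$ form a basis of
$H_2(X,\Z)$.
\end{enumerate}
An invariant subset is a union of orbits. Hence a finite
$\BB$-invariant subset of $X$ lies in $\{s\}$, and a closed
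$\BB$-invariant subset of dimension $1$ lies in
$P_1\cup\cdots\cup P_l$.

Borel's fixed point theorem [Bor, Theorem 10.4] says that a connected
solvable linear algebraic group acting on a nonempty complete variety
has a fixed point. It is used in the following form.

\begin{lm}\label{fix}
Let $\BB$ act on a projective scheme $Y$. Then the fixed point set
$Y^\BB$ meets every connected component of $Y$. In particular, $Y$ is
connected if $Y^\BB$ is.
\end{lm}

\begin{proof}
Being connected, $\BB$ preserves each irreducible component of
$Y_{\mathrm{red}}$. Apply Borel's theorem to each of them.
\end{proof}

\section{The $\BB$-fixed maps}\label{fixed}

The group $\GG$ acts on families of stable maps by composition, and
therefore acts algebraically on $\M_{g,n}(X,\beta)$. A point $[\mu]$
is $\BB$-fixed exactly when the pointed maps $b\circ\mu$ and $\mu$ are
isomorphic for all $b\in\BB$.

\begin{lm}\label{key}
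Let $[\mu:C\to X,\ p_1,\ldots,p_n]$ be $\BB$-fixed.
\begin{enumerate}
\item[(a)] The markings, nodes, and contracted components of $C$ all
map to $s$.
\item[(b)] Every other irreducible component of $C$ maps
isomorphically onto one of the curves $P_i$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $Z\subset C$ consist of the markings, the nodes, and the
nonsingular points where $d\mu=0$. The set $Z$ contains the contracted
components and, as the characteristic is $0$, only finitely many other
points. So $\mu(Z)$ is finite.

The subsets $\mu(Z)$ and $\mu(C)$ of $X$ depend only on the
isomorphism class of the pointed map, and replacing $\mu$ by
$b\circ\mu$ translates them by $b$. Both are therefore
$\BB$-invariant. By Section \ref{borel}, $\mu(Z)\subset\{s\}$, which
is (a).

Let $D$ be a component which is not contracted, and let $\tilde{D}$ be
its normalization. The invariance of $\mu(C)$ gives $\mu(D)=P_i$ for
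some $i$. Since $\mu(Z)\subset\{s\}$, the induced map
$f:\tilde{D}\to P_i\cong\proj^1$ is unramified over
$P_i\setminus\{s\}$. If $k$ is its degree, the Riemann--Hurwitz
formula gives
$$-2\ \leq\ 2g(\tilde{D})-2\ =\ -2k+\bigl(k-|f^{-1}(s)|\bigr)
\ \leq\ -k-1.$$
Thus $k=1$ and $f$ is an isomorphism. As $f$ factors through $D$, the
normalization map is injective. So $D$ is nonsingular, and (b) follows.
\end{proof}

Write $\beta=\sum_i a_i[P_i]$ and $d=\sum_i a_i$. A fixed map exists
by Lemma~\ref{fix}. We call its noncontracted components {\em teeth}.
By Lemma \ref{key}(b) and the independence of the classes $[P_i]$,
every fixed map has exactly $a_i$ teeth over $P_i$. In particular,
$a_i\geq 0$. Choose a list $L_1,\ldots,L_d$ of Schubert curves in
which $P_i$ occurs $a_i$ times.

Suppose $2g-2+n+d>0$, and let
$(C_0,p_1,\ldots,p_n,q_1,\ldots,q_d)$ be a stable pointed curve of
genus $g$. For each $j$, attach a copy of $L_j$ to $C_0$ by gluing
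$s\in L_j$ to $q_j$. Map $C_0$ to $s$, and map each copy of $L_j$ to
$X$ by the inclusion. The result is a stable $n$-pointed map of genus
$g$ and class $\beta$, which we call a {\em comb}. The same gluing can
be made along the sections of a family of stable curves, so we obtain
a morphism
$$\epsilon:\M_{g,n+d}\to\M_{g,n}(X,\beta).$$

\begin{pr}\label{combs}
The fixed locus $\M_{g,n}(X,\beta)^\BB$ is the image of $\epsilon$ if
$2g-2+n+d>0$, and is a single point otherwise. In particular, it is
connected.
\end{pr}

\begin{proof}
Every comb $\mu$ is fixed. Indeed, for $b\in\BB$, the automorphism of
the domain given by the identity on $C_0$ and by $b$ on each $L_j$
identifies $b\circ\mu$ with $\mu$.

Conversely, let $[\mu:C\to X]$ be fixed. By Lemma \ref{key}, a tooth
has just one point over $s$, and no other point of the tooth can be a
node or a marking of $C$. Let $C_0$ be the union of the contracted
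components.

Suppose $C_0\neq\emptyset$. Two teeth cannot meet, since they would
form a connected component of $C$ disjoint from $C_0$. So each tooth
is an unmarked $\proj^1$ attached to $C_0$ at one node. Removing the
teeth then affects neither connectedness nor the arithmetic genus.
The curve $C_0$, marked by the $p_i$ and the $d$ points of attachment,
is stable because $\mu$ is stable. Hence $2g-2+n+d>0$, and $[\mu]$
lies in the image of $\epsilon$.

Suppose $C_0=\emptyset$. Then $C$ is either one tooth with at most one
marking (lying over $s$), or two unmarked teeth joined at their points
over $s$. Hence $g=0$ and $n+d\leq 2$, so $2g-2+n+d\leq 0$. Moreover,
$[\mu]$ is determined by $n$ and $\beta$.

The last assertion holds since $\M_{g,n+d}$ is connected [DM], [Kn].
\end{proof}

\section{Connectedness}

Theorem \ref{one} follows from Lemma \ref{fix} and
Proposition \ref{combs}. The case of a graph is no harder, because the
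edge conditions hold automatically at fixed points.

\begin{proof}[Proof of Theorem \ref{two}]
Let $Y=\M_{\tau,n}(X,\beta_\tau)$, and let $\M_v$ be the factor of
(\ref{graph}) indexed by $v$. The evaluation maps are equivariant, so
$Y$ is invariant under the diagonal action of $\BB$ on $\prod_v\M_v$.
At a point of $\prod_v\M_v^{\,\BB}$, every evaluation map takes the
value $s$ by Lemma \ref{key}(a). Such a point lies in $Y$. Therefore
$$Y^\BB=\prod_v\M_v^{\,\BB}.$$
The product is connected by Proposition \ref{combs}, and $Y$ is
connected by Lemma \ref{fix}.
\end{proof}

The corollaries are deduced as in [KP]. We include the argument for
completeness.

\begin{proof}[Proof of Corollaries \ref{corone} and \ref{cortwo}]
A graph $\tau$ of genus $0$ is a tree with $g(v)=0$ for all $v$. We
check that the corresponding Deligne--Mumford stack $\MM_\tau$ is
nonsingular. If $\tau$ has no edges, this is the standard
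nonsingularity of the stack of genus $0$ stable maps to $\GG/\PP$
(see [BM], [FP]). Otherwise, cutting an edge gives smaller trees
$\tau'$ and $\tau''$ with
$$\MM_\tau=\MM_{\tau'}\times_X\MM_{\tau''}.$$
The two factors are nonsingular by induction on the number of edges.
Their evaluation maps to $X$ are smooth over a dense open set by
generic smoothness, and hence over all of $X$ by $\GG$-equivariance.
So $\MM_\tau$ is nonsingular, and its coarse moduli space is normal.
Since this space is connected by Theorem \ref{two}, it is irreducible.
\end{proof}

\end{document}
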